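\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\valence}{valence}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Down}{Down}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\CV}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bigjoin}{\mathop{\bigstar}}

\newtheorem{theorem}{Theorem}[section]
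\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\title{A sharp degree theorem for the simplicial closure of Auter Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the space of graphs of degree at most $d$ and total vertex genus at most $g<n$ in the simplicial closure of rank $n$ Auter Space is homotopy equivalent to a wedge of $(d+g)$-spheres, and that it is contractible exactly when $d+g\geq 2n-2$. The two extreme values of $g$ give the degree theorem of Hatcher--Vogtmann and an optimal form of the degree theorem of Aygun--Miller. As an application, we prove for $n\geq 2$ that the first nonzero homology group of $\Aut(F_n)$ with coefficients in the top homology of the free factor complex is $H_{n-1}$, and that all of these homology groups are finite.
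\end{abstract}
\maketitle

\section{Introduction}

\emph{Auter Space} $\CV_n$ is the based variant of Culler--Vogtmann's Outer Space \cite{CV}. Its points are based metric graphs of total length $1$ whose fundamental group is identified with the free group $F_n$. In its \emph{simplicial closure} $\overline{\CV}_n$, any proper subgraph may shrink to length zero, and each vertex records the rank of the subgraph that was shrunk onto it. This rank is the \emph{genus} of the vertex. The \emph{degree} of a graph $\Gamma$ with basepoint $v_0$ is
$$\deg(\Gamma)=\sum_{v\neq v_0}\big(\valence(v)+2\genus(v)-2\big),$$
an integer between $0$ and $2n-2$. Write $\CV_n^{\leq d}$ and $\overline{\CV}_n^{\leq d}$ for the subspaces on which the degree is at most $d$. There is a ``degree theorem'' for each of them.

\begin{theorem}[Hatcher--Vogtmann \cite{HVcerf}]\label{HVdeg}
The space $\CV_n^{\leq d}$ is $(d-1)$-connected.
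\end{theorem}

\begin{theorem}[Aygun--Miller \cite{AM}]\label{AMdeg}
The space $\overline{\CV}_n^{\leq d}$ is $(n+d-2)$-connected.
\end{theorem}

These two spaces are the ends of a family, and our main result determines the exact connectivity of every member of it. Let $\overline{\CV}_{n,g}^{\leq d}\subset\overline{\CV}_n^{\leq d}$ consist of the graphs whose vertex genera add up to at most $g$.

\begin{theorem}\label{main}
Let $d\geq 0$ and $0\leq g\leq n-1$. If $d+g\geq 2n-2$, then $\overline{\CV}_{n,g}^{\leq d}$ is contractible. Otherwise it is homotopy equivalent to a wedge of at least one sphere of dimension $d+g$.
\end{theorem}

The case $g=0$ contains Theorem \ref{HVdeg}. For $g=n-1$ the space is homotopy equivalent to $\overline{\CV}_n^{\leq d}$, and we get the first two assertions of the following optimal form of Theorem \ref{AMdeg}.

\begin{theorem}\label{mainclosure}
The complex $\overline{\CV}_n^{\leq d}$ is contractible for $d\geq n-1$. For $d\leq n-2$, it is $(n+d-2)$-connected and not $(n+d-1)$-connected. It is Cohen--Macaulay of dimension $n+d-1$ for all $d\leq 2n-2$.
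\end{theorem}

We work with Hatcher's model of $\overline{\CV}_n$ by sphere systems in a $3$-manifold with one boundary sphere \cite{Hatcher}. Aygun--Miller left open how to define degree when there are more boundary spheres. We give a definition and prove both theorems in that generality (Theorems \ref{thmS} and \ref{thmP}).

The motivation offered in \cite{AM} for Theorem \ref{AMdeg} concerns the \emph{Steinberg module} $\St_n=\widetilde H_{n-2}(FC_n;\Z)$, where $FC_n$ is the poset of nontrivial proper free factors of $F_n$ \cite{HVfree}. Himes--Miller--Nariman--Putman \cite{HMNP} found a presentation of $\St_n\otimes\Q$ and deduced that $H_d(\Aut(F_n);\St_n\otimes\Q)=0$ for $d\leq 1$ and $n\geq 2$. Aygun--Miller suggested that $H_d(\Aut(F_n);\St_n)$ might vanish for every $d$ once $n$ is large. We prove this integrally, with the optimal range.

\begin{theorem}\label{mainSt}
Let $n\geq 2$. The group $H_d(\Aut(F_n);\St_n)$ is zero for $d\leq n-2$, nonzero for $d=n-1$, and finite for all $d$.
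\end{theorem}

Hatcher--Vogtmann \cite{HVfree} asked whether $\St_n$ is the dualizing module of $\Aut(F_n)$. In \cite{HMNP} this was disproved for $n=5$, and conjectured to fail for all $n$ with possible exceptions in low rank. A rational dualizing module $\mathbb D$ has $H_{2n-2}(\Aut(F_n);\mathbb D)\cong H^0(\Aut(F_n);\Q)\neq 0$, so Theorem \ref{mainSt} proves that conjecture.

\begin{corollary}
There is no $n\geq 2$ for which $\St_n\otimes\Q$ is the rational dualizing module of $\Aut(F_n)$.
\end{corollary}

\begin{remark}
Several ingredients come from earlier work. Pillars, and the count of their connectivity, are from \cite{AM}. The height function used for Theorem \ref{main} adapts the one in McEwen--Zaremsky's proof of Theorem \ref{HVdeg} \cite{MZ} to graphs with vertex genera. For general linear groups, Miller--Nagpal--Patzt \cite{MNP} showed that Steinberg modules form a Koszul monoid, Galatius--Kupers--Randal-Williams \cite{GKRW} identified the coinvariants of their tensor squares with a divided power algebra, and Randal-Williams \cite[Section 11]{RW} used the resulting Hopf algebra to obtain vanishing lines. Sections \ref{secKoszul} and \ref{secVanish} carry out that strategy for free groups. For recent results of Br\"uck and Br\"uck--Miller--Piterman on simplicial boundaries, where the genus is bounded from below, see \cite{Bruck}. We do not use them.
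\end{remark}

\section{Background}

This section fixes notation for sphere systems and lists the connectivity results that we quote.

\subsection{Sphere complexes}

Let $M_{n,b}$ be the complement of $b$ disjoint open balls in $\#_nS^1\times S^2$. We call $n$ its \emph{genus} and $2n+b-2$ its \emph{weight}. We always assume that $b\geq1$ and that the weight is positive, and we fix a basepoint on the boundary.

\begin{definition}
A \emph{system} in $M=M_{n,b}$ is the isotopy class of a finite, possibly empty, set of disjoint and pairwise non-isotopic $2$-spheres, none of which bounds a ball or is parallel to a boundary sphere. The nonempty systems are the simplices of the \emph{sphere complex} $S(M)$. Those with connected complement form the subcomplex $Y(M)$.
\end{definition}

Cutting $M$ along a system $\sigma$ produces \emph{pieces}. The \emph{dual graph} $\Gamma(\sigma)$ has a vertex $v$ for each piece $N_v$ and an edge for each sphere. The piece containing the basepoint is $O^\sigma=N_{v_0}$. We write $\genus(v)$ and $w(v)$ for the genus and weight of $N_v$, and put $\genus(\sigma)=\sum_v\genus(v)$. A subset $E\subset\sigma$ is identified with the subgraph formed by its edges and their endpoints, and $b_1(E)$ is the first Betti number of this subgraph.

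We use the following standard facts (see \cite{Hatcher,HVfree}). A set of disjoint spheres is a system exactly when all its pieces have positive weight. The link of $\sigma$ in $S(M)$ is the join $\bigjoin_vS(N_v)$, and we write $\tau_v$ for the part in $N_v$ of a simplex $\tau$ of the link. The group $\Aut(F_n)$ acts on $S(M_{n,1})$, which is our model for $\overline{\CV}_n$. Finally, by \cite[Appendix]{Hatcher}, taking dual graphs is an equivariant bijection from systems of genus $0$ in $M_{n,1}$ to isomorphism classes of \emph{marked graphs}. These are finite connected based graphs with an isomorphism $\pi_1(\Gamma,v_0)\cong F_n$, in which $v_0$ has valence at least $2$ and the other vertices have valence at least $3$. The stabilizer of a marked graph is its finite group of based symmetries.

\subsection{Known connectivity results}

For $m\geq0$, a space is \emph{$m$-spherical} if it is homotopy equivalent to a wedge of $m$-spheres, where the empty wedge (a point) is allowed. The empty space is $(-1)$-spherical. The join of an $m$-spherical and an $m'$-spherical complex is $(m+m'+1)$-spherical, and a join with a contractible factor is contractible. An $m$-dimensional complex is \emph{Cohen--Macaulay} if it is $m$-spherical and links of $p$-simplices are $(m-p-1)$-spherical. Topological terms applied to a poset refer to its order complex.

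\begin{theorem}[{\cite[Theorem 2.1]{Hatcher}}]\label{Scontr}
If $n\geq1$, then $S(M_{n,b})$ is contractible.
\end{theorem}

\begin{theorem}[{\cite[Sections 2 and 3]{HVfree}}]\label{HVfacts}
\leavevmode
\begin{enumerate}
\item $Y(M_{n,b})$ has dimension $n-1$ and is $(n-1)$-spherical.
\item For a proper free factor $H$ of $F_n$, the subcomplex of $S(M_{n,1})$ formed by the $\sigma$ with $H\subset\pi_1(O^\sigma)$ is contractible.
\item $FC_n$ has dimension $n-2$ and is $(n-2)$-spherical.
\end{enumerate}
\end{theorem}

Independence complexes of matroids are shellable \cite{Bjorner}. Applied to the $m$-fold elongation of a graphic matroid, this gives the following.

\begin{proposition}\label{matroid}
Let $\Gamma$ be a finite connected graph with $k+1$ vertices and let $0\leq m\leq b_1(\Gamma)$. The complex of edge sets $E$ with $b_1(E)\leq m$ is $(k+m-1)$-spherical.
\end{proposition}

We also need two lemmas of Quillen \cite[Section 1]{Quillen}. A poset map $f\colon P\to P$ with $f(x)\leq x$ for all $x$ is homotopic to the identity. A poset map $f\colon P\to Q$ is a homotopy equivalence if all its fibers $f^{-1}(Q_{\leq y})$ are contractible.

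\section{Properties of degree}

Here we define degree for any number of boundary spheres and refine it to a height function.

\begin{definition}
The \emph{degree} of a system $\sigma$ in $M=M_{n,b}$ is $\deg(\sigma)=\sum_{v\neq v_0}w(v)$. Let $S^{\leq d}(M)$ consist of the simplices of $S(M)$ of degree at most $d$. Let $P_g(M)$ be the poset of systems of genus at most $g$, ordered by inclusion, and let $P_g^{\leq d}(M)$ be the subposet of those of degree at most $d$.
\end{definition}

Thus boundary spheres of $M$ count toward the valence, and for $b=1$ we recover the degree of the introduction. Following \cite{AM}, the \emph{pillar} of $\sigma$ is the set of edges joining $v_0$ to a different vertex, and a system equal to its own pillar is called a pillar.

\begin{lemma}\label{basic}
Let $\sigma$ be a system in $M_{n,b}$ whose dual graph has $k$ vertices other than $v_0$.
\begin{enumerate}
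\item $|\sigma|=n-\genus(\sigma)+k$ and $k\leq\deg(\sigma)$.
\item $\deg(\sigma)=2n+b-2-w(v_0)\leq 2n+b-3$.
\item For $E\subset\sigma$, the graph $\Gamma(\sigma\setminus E)$ is obtained by collapsing each component $C$ of $E$ to a vertex of weight $\sum_{v\in C}w(v)$ and genus $b_1(C)+\sum_{v\in C}\genus(v)$. Hence $\genus(\sigma\setminus E)=\genus(\sigma)+b_1(E)$. Also $\deg(\sigma\setminus E)\leq\deg(\sigma)$, with strict inequality exactly when $E$ meets the pillar.
\item If $\tau$ is in the link of $\sigma$, then $\deg(\sigma\cup\tau)=\deg(\sigma)+\deg(\tau_{v_0})$, the last degree being computed in $O^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Van Kampen's theorem gives $n=\genus(\sigma)+b_1(\Gamma(\sigma))$, and $b_1(\Gamma(\sigma))=|\sigma|-k$. As weights are positive, (1) follows. The pieces have $2|\sigma|+b$ boundary spheres in all, so their weights add up to $2\genus(\sigma)+2|\sigma|+b-2(k+1)=2n+b-2$. This is (2). The same two counts, made inside a piece of $\sigma\setminus E$, give (3). For (4), apply (2) to both $M_{n,b}$ and $O^\sigma$.
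\end{proof}

In particular $S^{\leq d}(M)$ is a subcomplex of dimension at most $n+d-1$, we have $S^{\leq0}(M)=Y(M)$, and
\begin{equation}\label{linkformula}
\Link_{S^{\leq d}(M)}(\sigma)=S^{\leq d-\deg(\sigma)}(O^\sigma)\star\bigjoin_{v\neq v_0}S(N_v).
\end{equation}
An element of $P_g^{\leq d}(M)$ has between $n-g$ and $n+d$ spheres, so this poset has dimension at most $d+g$. For $g<n$, the union of the open simplices that it indexes is the complement of a subcomplex of $S^{\leq d}(M)$. This union therefore deformation retracts onto the order complex of $P_g^{\leq d}(M)$, inside the barycentric subdivision. In particular $\overline{\CV}_{n,g}^{\leq d}\simeq P_g^{\leq d}(M_{n,1})$.

\begin{definition}
The \emph{level} of a vertex of $\Gamma(\sigma)$ is its distance from $v_0$, counted in edges. With sums over the vertices of level $i$, put $X_i=\sum(\genus(v)-1)$ and $W_i=\sum w(v)$. The \emph{height} of $\sigma$ is
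$$\hgt(\sigma)=\big(\deg(\sigma),\ \genus(v_0),\ X_1,\ -W_1,\ X_2,\ -W_2,\ \ldots\big).$$
Heights are ordered lexicographically. Only finitely many occur in a given manifold.
\end{definition}

\begin{lemma}\label{height}
Let $E\subset\sigma$ be nonempty and let $i$ be the least level of a vertex of $E$. Then $\hgt(\sigma\setminus E)<\hgt(\sigma)$ in the following two cases, and $\hgt(\sigma\setminus E)>\hgt(\sigma)$ otherwise.
\begin{enumerate}
\item[(a)] $i=0$ and $E$ meets the pillar.
\item[(b)] $i\geq1$, and each component of $E$ that meets level $i$ is a tree with exactly one vertex of level $i$, all of whose other vertices have genus $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i=0$. If $E$ meets the pillar, the degree drops. If not, the degree is unchanged and $E$ contains a loop at $v_0$, so $\genus(v_0)$ rises.

Let $i\geq1$. Collapsing $E$ does not affect the levels below $i$, and the vertices of level $i$ in the quotient are exactly the images of the vertices of level $i$. So the entries of the height that precede $X_i$ are unchanged. Let $C$ be a component of $E$ with $a\geq1$ vertices of level $i$. By Lemma \ref{basic}(3), collapsing $C$ increases $X_i$ by
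$$b_1(C)+(a-1)+\sum_{v\in C\text{ of level}>i}\genus(v)\ \geq\ 0.$$
Hence $X_i$ rises unless (b) holds. If (b) holds, then $X_i$ is unchanged and some vertex of level $i$ absorbs a vertex of higher level, so $-W_i$ drops.
\end{proof}

\section{New connectivity results}

We first study an auxiliary complex. We then determine the connectivity of $S^{\leq d}(M_{n,b})$ (Theorem \ref{thmS}) and of $P_g^{\leq d}(M_{n,b})$ (Theorem \ref{thmP}).

\subsection{Heavy spheres}

\begin{definition}
Let $A$ be a nonempty set of boundary spheres of $N=M_{h,s}$. A vertex of $S(N)$ is \emph{light} if it cuts off a simply connected submanifold containing no member of $A$, and \emph{heavy} otherwise. Let $S(N,A)$ be the full subcomplex of $S(N)$ on the heavy spheres.
\end{definition}

\begin{lemma}\label{light}
A system $\beta$ in $N$ consists of light spheres if and only if $\Gamma(\beta)$ is a tree, one piece contains all of $A$, and the other pieces have genus $0$.
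\end{lemma}

\begin{proof}
Light spheres separate, so a system of them has a tree as its dual graph. If two different pieces each had positive genus or met $A$, a sphere between them would be heavy. Conversely, under the stated condition, the side of any sphere of $\beta$ that faces away from $A$ is simply connected.
\end{proof}

The second part of the next lemma is known (compare \cite{MZ,CMPRS}). We include a short proof.

\begin{lemma}\label{heavy}
If $h\geq1$, then $S(N,A)$ is contractible. If $h=0$ and $|A|\geq2$, then $S(N,A)$ has dimension $s-4$, is $(s-4)$-spherical, and has $\widetilde H_{s-4}\neq0$.
\end{lemma}

\begin{proof}
Both parts go by induction on $s$. Let $h\geq1$, let $\beta$ be a nonempty system of light spheres, and let $N'$ be its piece containing $A$. Then $N'$ has genus $h$ and smaller weight than $N$, so it has fewer boundary spheres. Spheres in the other pieces are light, and a sphere in $N'$ is light in $N'$ exactly when it is light in $N$. So the heavy spheres in the link of $\beta$ span $S(N',A)$, which is contractible by induction. We build $S(N)$ from $S(N,A)$ by attaching each $\beta\star S(N',A)$ along $\partial\beta\star S(N',A)$, in order of increasing $|\beta|$. Both of these complexes are contractible, so $S(N,A)\simeq S(N)$, and Theorem \ref{Scontr} applies.

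Let $h=0$. The dimension is at most $s-4$ by Lemma \ref{basic}, and for $s=3$ the complex is empty, as required. Let $s\geq4$. Choose $a\in A$ and another boundary sphere $x$, with $x\notin A$ if possible. Record a sphere by the set $T$ of boundary spheres on the side away from $a$. The vertices of $S(N,A)$ are then the sets $T\not\ni a$ with $2\leq|T|\leq s-2$ and $T\cap A\neq\emptyset$. The simplices are the families whose members are pairwise nested or disjoint.

The vertices not containing $x$ span a cone, whose apex is the complement of $\{a,x\}$. Add the vertices $T\ni x$ in order of decreasing size, noting that two of the same size are never adjacent. If $|T|\geq3$, then $T$ is attached along a cone with apex $T\setminus\{x\}$. The remaining vertices are the $\{x,y\}$ with $y\in A\setminus\{a,x\}$, and there is at least one of them. Each is attached along its whole link, which deleting $x$ identifies with $S(M_{0,s-1},A\setminus\{x\})$. So $S(N,A)$ is homotopy equivalent to a nonempty wedge of suspensions of that complex.
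\end{proof}

\subsection{Bounding the degree}

The following cycles will show that our connectivity bounds are sharp.

\begin{lemma}\label{cycles}
Let $n\geq1$ and $0\leq d\leq n+b-3$. Then $S^{\leq d}(M_{n,b})$ contains a nonzero reduced simplicial $(n+d-1)$-cycle all of whose vertices are non-separating spheres.
\end{lemma}

\begin{proof}
We use induction on $n$. Put $e=\min(n+1,d+3)$ and $l=d+3-e$, so that $e\geq2$ and $0\leq l\leq b-1$. Form $M_{n,b}$ by gluing $N=M_{0,d+3}$ to $O=M_{n+1-e,\,e+b-l}$ along a set $c$ of $e$ boundary spheres, with the basepoint in $O$. Then $c$ is a pillar of degree $d+1$. By Lemma \ref{basic},
$$\partial c\star Y(O)\star S(N,c)\subset S^{\leq d}(M_{n,b}).$$
Every vertex of this join is non-separating in $M_{n,b}$, because $e\geq2$ and a heavy sphere of $N$ has members of $c$ on both sides. The factors have dimensions $e-2$, $n-e$ and $d-1$, so the join has dimension $n+d-1$. It remains to see that each factor has nonzero top reduced homology. The first is a sphere, and the third is covered by Lemma \ref{heavy}. The second is either empty or covered by the case $d=0$ of the inductive hypothesis, since $O$ has genus less than $n$ and at least three boundary spheres.
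\end{proof}

\begin{theorem}\label{thmS}
For $n\geq0$ and $0\leq d\leq 2n+b-3$, the complex $S^{\leq d}(M_{n,b})$ is Cohen--Macaulay of dimension $n+d-1$. For $n\geq1$ and $d\geq0$, it is contractible if and only if $d\geq n+b-2$.
\end{theorem}

\begin{proof}
Write $M=M_{n,b}$. For a pillar $c$ of degree $e\geq1$ with pieces $O^c,N_1,\dots,N_k$, put
$$K_c=Y(O^c)\star S(N_1)\star\dots\star S(N_k).$$
The systems with pillar $c$ are the $c\cup\tau$ with $\tau$ empty or in $K_c$. By Lemma \ref{basic}, $S^{\leq e}(M)$ is obtained from $S^{\leq e-1}(M)$ by attaching the contractible complex $c\star K_c$ along $\partial c\star K_c$, once for each such $c$.

If some $N_i$ has positive genus, then $\partial c\star K_c$ is contractible. Otherwise $N_i\cong M_{0,s_i}$, where $\sum(s_i-2)=e$, and $O^c$ has genus $n-|c|+k$. By Theorem \ref{HVfacts}(1) and Lemma \ref{heavy} (with $A$ the whole boundary), $\partial c\star K_c$ is then spherical of dimension
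$$(|c|-2)+(n-|c|+k)+\sum(s_i-3)=n+e-2.$$
Hence the pair $(S(M),S^{\leq d}(M))$ is $(n+d-1)$-connected whenever $n+d\geq1$. The complex $S(M)$ is contractible if $n\geq1$ and $(b-4)$-spherical if $n=0$. So $S^{\leq d}(M)$ is $(n+d-1)$-spherical for $d\leq 2n+b-3$, the case $n=d=0$ being trivial.

Now let $\sigma$ be a simplex of $S^{\leq d}(M)$, with $d\leq2n+b-3$. What we have just shown applies to each factor in \eqref{linkformula}, since $d-\deg(\sigma)\leq w(v_0)-1$ and $S(N_v)=S^{\leq w(v)-1}(N_v)$. So the link is spherical of dimension
$$\genus(\sigma)+d-\deg(\sigma)+\sum_{v\neq v_0}(w(v)-1)-1=n+d-|\sigma|-1.$$
In particular it is nonempty when $|\sigma|<n+d$. This proves the first assertion.

Let $n\geq1$. For a pillar $c$ as above in which every $N_i$ has genus $0$, we have $\sum s_i\leq|c|+b-1$ and $|c|\leq n+k$. Therefore
\begin{equation}\label{maxdeg}
\deg(c)=\sum s_i-2k\leq n+b-1-k\leq n+b-2.
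\end{equation}
So attaching pillars of degree greater than $n+b-2$ does not change the homotopy type, and $S^{\leq d}(M)\simeq S(M)$ is contractible for $d\geq n+b-2$. For smaller $d$, Lemma \ref{cycles} gives a nonzero cycle in the top dimension.
\end{proof}

\subsection{Bounding the degree and the genus}

In this subsection $M=M_{n,b}$ with $n\geq1$, and $0\leq g\leq n-1$.

\begin{lemma}\label{Pcontr}
The poset $P_g(M)$ is contractible.
\end{lemma}

\begin{proof}
The poset $P_n(M)$ has the empty system as its least element. For $0\leq j<n$, pass from $P_j(M)$ to $P_{j+1}(M)$ by adding the systems of genus $j+1$ in order of decreasing size. When $\sigma$ is added, all systems properly containing it are present and none of its proper faces is. So it is attached along $\bigjoin_vS(N_v)$, which is contractible because some piece has positive genus.
\end{proof}

\begin{remark}
For $b=1$, the same argument shows that $P_{n-1}^{\leq d}(M)\simeq S^{\leq d}(M)$, as claimed in the introduction. Indeed, the dual graph of a nonempty system of genus $n$ is a tree. It has a leaf $v\neq v_0$, which must have positive genus, and so the link \eqref{linkformula} is contractible.
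\end{remark}

\begin{convention}
Fix $\sigma\in P_g(M)$ of positive degree, with pillar $c$. Let $\Up(\sigma)$ and $\Down(\sigma)$ be the posets of elements of $P_g(M)$ of height less than $\hgt(\sigma)$ that contain $\sigma$ and that are contained in $\sigma$, respectively. For $v\neq v_0$, let $A_v$ be the nonempty set of edges joining $v$ to the previous level. We also regard $A_v$ as a set of boundary spheres of $N_v$.
\end{convention}

\begin{lemma}\label{up}
$\Up(\sigma)\simeq Y(O^\sigma)\star\bigjoin_{v\neq v_0}S(N_v,A_v)$.
\end{lemma}

\begin{proof}
Let $\tau$ be a simplex of the link of $\sigma$ in $S(M)$, so that $\sigma\cup\tau\in P_g(M)$. Apply Lemma \ref{height} to $\tau\subset\sigma\cup\tau$. By the description of levels in its proof, the number $i$ in that lemma is the least level of a vertex $v$ of $\Gamma(\sigma)$ with $\tau_v\neq\emptyset$.

If $i=0$, then $\sigma\cup\tau\in\Up(\sigma)$ exactly when $\tau_{v_0}\in Y(O^\sigma)$. If $i\geq1$, the components of $\tau$ that meet level $i$ are the graphs $\Gamma(\tau_v)$ with $v$ of level $i$ and $\tau_v\neq\emptyset$. The vertices of level $i$ in $\Gamma(\tau_v)$ are the pieces that meet $A_v$. By Lemma \ref{light}, $\sigma\cup\tau\in\Up(\sigma)$ exactly when one of these $\tau_v$ contains a heavy sphere.

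Thus every simplex of the stated join gives an element of $\Up(\sigma)$. Deleting the light spheres from each $\tau_v$ with $v\neq v_0$ is a poset retraction of $\Up(\sigma)$ onto these elements. It sends each element to a smaller or equal one, so it is a homotopy equivalence.
\end{proof}

\begin{lemma}\label{down}
Suppose every $v\neq v_0$ has genus $0$, and put $m=g-\genus(v_0)$. Let $I$ be the complex of subsets $E\subset c$ with $b_1(E)\leq m$. Then
$$\Down(\sigma)\simeq J:=I\star\bigjoin_{v\text{ of level}\geq2}A_v,$$
where each $A_v$ is regarded as a discrete set.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(3), $\Down(\sigma)$ is opposite to the poset $Q$ of nonempty $E\subset\sigma$ that have $b_1(E)\leq m$ and satisfy (a) or (b) of Lemma \ref{height}.

Let $E$ be a simplex of $J$. Build it from $E\cap c$ by adding the other edges in order of increasing level. When the edge from $A_v$ is added, $v$ is a new vertex. Thus $b_1(E)=b_1(E\cap c)\leq m$. Moreover, if $E\cap c=\emptyset$, then each component of $E$ is a tree with a unique vertex of least level. So $E\in Q$.

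The fiber over $E\in Q$ of this inclusion of posets is the join of the full simplex $E\cap c$ with the discrete sets $E\cap A_v$, for $v$ of level at least $2$. In case (a), it is a cone because $E\cap c\neq\emptyset$. In case (b), $E$ contains an edge from level $i\geq1$ to a vertex $v$ of level $i+1$. A second edge in $E\cap A_v$ would give the component of $v$ a cycle or a second vertex of level $i$. So $|E\cap A_v|=1$, and the fiber is again a cone.
\end{proof}

\begin{proposition}\label{desc}
Put $e=\deg(\sigma)$. The join $\Down(\sigma)\star\Up(\sigma)$ is $(e+g-1)$-spherical. It is contractible if $e+g>2n+b-3$.
\end{proposition}

\begin{proof}
Suppose the join is not contractible. By Lemmas \ref{up} and \ref{heavy}, every $v\neq v_0$ has genus $0$, so Lemma \ref{down} applies. If some $A_v$ were a single edge, that edge would be a cone point of $J$; for $v$ of level $1$, this is because it would lie on no cycle of $c$. So $|A_v|\geq2$ for all $v\neq v_0$. Also $b_1(c)>m$, since otherwise $I$ would be a nonempty simplex.

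Let $k$ be the number of vertices other than $v_0$. Proposition \ref{matroid}, applied to $c$, shows that $J$ is $(k+m-1)$-spherical. By Lemmas \ref{up} and \ref{heavy} and Theorem \ref{HVfacts}(1), $\Up(\sigma)$ is spherical of dimension
$$\genus(v_0)+\sum_{v\neq v_0}(w(v)-1)-1=\genus(v_0)+e-k-1.$$
The join is therefore spherical of dimension $m+\genus(v_0)+e-1=e+g-1$.

Finally, $b_1(c)>m$ forces $|c|\geq m+2$. Counting also the boundary sphere that carries the basepoint, $O^\sigma$ has at least $m+3$ boundary spheres. So $w(v_0)\geq2\genus(v_0)+m+1\geq g+1$, and Lemma \ref{basic}(2) gives $e+g\leq2n+b-3$.
\end{proof}

\begin{theorem}\label{thmP}
Let $n,b\geq1$, $d\geq0$ and $0\leq g\leq n-1$. Then $P_g^{\leq d}(M_{n,b})$ is $(d+g)$-spherical. It is contractible if and only if $d+g\geq2n+b-3$. If $d\leq2n+b-3$, it is Cohen--Macaulay of dimension $d+g$.
\end{theorem}

\begin{proof}
The first entry of the height is the degree, so we can build $P_g(M)$ from $P_g^{\leq d}(M)$ by adding systems in order of increasing height. Distinct comparable systems have different heights by Lemma \ref{height}. Hence adding $\sigma$ cones off $\Down(\sigma)\star\Up(\sigma)$. By Proposition \ref{desc}, the inclusion $P_g^{\leq d}(M)\subset P_g(M)$ is $(d+g)$-connected, and it is a homotopy equivalence when $d+g\geq2n+b-3$. By Lemma \ref{Pcontr} and the dimension bound, $P_g^{\leq d}(M)$ is $(d+g)$-spherical, and it is contractible in the stated range.

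Suppose $d+g<2n+b-3$. Take a system $\rho$ of $n-g-1$ spheres with connected complement $M'=M_{g+1,\,b+2(n-g-1)}$. Our inequality is exactly the hypothesis of Lemma \ref{cycles} for $M'$. So $S^{\leq d}(M')$ has a nonzero $(d+g)$-cycle on non-separating spheres. Each simplex $\tau$ of its support has genus at most $g$. Thus $\tau\mapsto\rho\cup\tau$ embeds the barycentric subdivision of the support in $P_g^{\leq d}(M)$, and we get a nonzero cycle in the top dimension.

Finally, let $d\leq2n+b-3$ and $\sigma\in P_g^{\leq d}(M)$. The elements above $\sigma$ form an $(n+d-|\sigma|-1)$-spherical poset by Theorem \ref{thmS}. Those below $\sigma$ form a $(|\sigma|-n+g-1)$-spherical poset by Proposition \ref{matroid}, applied to $\Gamma(\sigma)$ with $m=g-\genus(\sigma)$. The open interval between $\sigma$ and $\sigma'\supsetneq\sigma$ is a sphere of dimension $|\sigma'|-|\sigma|-2$. The link of a chain with $p+1$ elements is a join of such posets, and so it is $(d+g-p-1)$-spherical.
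\end{proof}

Theorems \ref{main} and \ref{mainclosure} are the case $b=1$ of Theorems \ref{thmP} and \ref{thmS}.

\section{Homology with Steinberg coefficients}

In this section we prove Theorem \ref{mainSt}. We take $b=1$ and write $S=S(M_{n,1})$ and $G_n=\Aut(F_n)$. To avoid a clash with the degree of a graph, we refer to the homological degree in a chain complex as the \emph{grade}.

\subsection{A resolution}

Let $Z\subset S$ be the subcomplex of systems with $\genus(v_0)>0$. For $\sigma\in Z$, the free factor $\pi_1(O^\sigma)$ is proper by Lemma \ref{basic}(2). The equivariant order-reversing map $\sigma\mapsto\pi_1(O^\sigma)$ from $Z$ to $FC_n$ has contractible fibers by Theorem \ref{HVfacts}(2), so it is a homotopy equivalence. In the relative simplicial chain complex $C(S,Z)$, put a system of $j$ spheres in grade $j$. By Theorems \ref{Scontr} and \ref{HVfacts}(3), the homology of $C(S,Z)$ is $\St_n$, concentrated in grade $n$.

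Call a system \emph{arboreal} if it has genus $0$ and deleting $v_0$ from its dual graph leaves no cycles. The differential of $C(S,Z)$ sends an arboreal system to the signed sum of its collapses along non-loop edges, and these are arboreal. So arboreal systems span a subcomplex $\cC\subset C(S,Z)$. Let $R_d\subset\cC$ be the group of chains that are supported on systems of degree $d$ with $n+d$ spheres, and whose boundary is supported on systems of smaller degree. By Lemma \ref{basic}(1), a system with $n+d-1$ spheres has degree at least $d-1$. It follows that $R=\bigoplus_dR_d$ is a subcomplex of $\cC$.

\begin{proposition}\label{resolution}
The inclusions $R\subset\cC\subset C(S,Z)$ are quasi-isomorphisms, and there is an exact sequence
$$0\to R_{n-1}\to\dots\to R_1\to R_0\to\St_n\to0.$$
Each $R_d$ is a finite direct sum of modules induced from finite rank lattices over finite subgroups of $G_n$.
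\end{proposition}

\begin{proof}
Filter by degree. In the associated graded complex of $C(S,Z)$, deleting a sphere adjacent to $O^\sigma$ gives zero, since the result has lower degree or lies in $Z$. So this complex splits according to the set $\kappa$ of spheres adjacent to $O^\sigma$. Let $N_1,\dots,N_k$ be the pieces of $\kappa$ other than $O^\kappa$, and let $\det(\kappa)$ be the top exterior power of $\Z^\kappa$. Up to a shift, the summand for $\kappa$ is
$$\det(\kappa)\otimes\widetilde C\big(S(N_1)\star\dots\star S(N_k)\big).$$
It is acyclic if some $N_i$ has positive genus. The other summands make up the associated graded complex of $\cC$. By Lemma \ref{heavy}, each of them has homology only in its top grade, where the vertices other than $v_0$ are trivalent and there are $n+\deg(\kappa)$ spheres. This proves the first claim, and it shows that
\begin{equation}\label{Rd}
R_d=\bigoplus_\kappa\ \det(\kappa)\otimes\bigotimes_i\widetilde H_{s_i-4}(S(N_i)),
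\end{equation}
summed over the $\kappa$ of degree $d$ with $N_i\cong M_{0,s_i}$ for all $i$. These $\kappa$ are marked graphs, so they form finitely many orbits and have finite stabilizers. By \eqref{maxdeg}, applied to their pillars, they have degree at most $n-1$.
\end{proof}

\subsection{Products}

Consider functors from the groupoid of finitely generated free groups to chain complexes of abelian groups, with the symmetric monoidal structure
$$(X\otimes X')(F)=\bigoplus_{F=A*A'}X(A)\otimes X'(A').$$
The sum is over ordered pairs of subgroups, and the symmetry has the usual Koszul sign. Write $\overline X$ for the part of $X$ supported on nontrivial groups.

The description by marked graphs defines $\cC(F)$ and $R(F)$ for every $F$, with value $\Z$ on the trivial group. Wedging graphs at their basepoints, and concatenating the orderings of their edges, makes $\cC$ and $R$ commutative differential graded monoids. Their homology $\St$ is a commutative monoid, with $\St(F_n)=\St_n$ in grade $n$. The projection $R\to\St$ is a quasi-isomorphism of monoids.

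Let $\Theta_r$ be the graph with $r+1$ edges joining the basepoint to one other vertex. Each graph $\kappa$ in \eqref{Rd} is uniquely a wedge of loops and of graphs $\Theta_r$ with $r\geq2$. Let $L\subset R$ be the part of \eqref{Rd} where there is a single wedge summand. Forgetting the differential, \eqref{Rd} says that $R$ is the free commutative monoid on $L$:
\begin{equation}\label{free}
R(F)=\bigoplus L(A_1)\otimes\dots\otimes L(A_k),
\end{equation}
summed over unordered decompositions $F=A_1*\dots*A_k$ into nontrivial subgroups. The group $L(F_n)$ lies in grade $2n-1$. For $A$ of rank one, $L(A)=\St(A)$ is freely generated by a loop $[A]$, which is fixed by $\Aut(A)$. For $n\geq2$,
$$L(F_n)=\Ind_{\Sigma_{n+1}}^{G_n}\big(\sgn\otimes\widetilde H_{n-3}(S(M_{0,n+1}))\big).$$

\begin{lemma}\label{Lcoinv}
Let $n\geq2$. The group of coinvariants $L(F_n)_{G_n}$ is a quotient of $\Z/p$ if $n$ is a power of a prime $p$, and it is zero otherwise.
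\end{lemma}

\begin{proof}
The complex $S(M_{0,n+1})$ is the space of trees with $n+1$ labeled leaves. By \cite[Theorem 4.1]{Robinson}, its top reduced integral cohomology is isomorphic to $\sgn\otimes\Lie_n$ as a $\Sigma_n$-module, where $\Lie_n$ is the multilinear part of the free Lie ring on $n$ letters. So $L(F_n)_{G_n}$ is a quotient of $\Hom(\Lie_n,\Z)_{\Sigma_n}$.

As an abelian group, $\Lie_n$ is a summand of the multilinear part $\Z[\Sigma_n]$ of the free associative ring. Dualizing gives an equivariant surjection $\Z[\Sigma_n]\to\Hom(\Lie_n,\Z)$. Since Lie elements are primitive, this surjection kills the shuffle product of the words $1\cdots i$ and $(i+1)\cdots n$ for $0<i<n$. The coinvariants are therefore cyclic and killed by each $\binom ni$. The greatest common divisor of these numbers is $p$ if $n$ is a power of $p$, and $1$ otherwise.
\end{proof}

\begin{proposition}\label{finite}
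For $n\geq2$, all the groups $H_d(G_n;\St_n)$ are finite.
\end{proposition}

\begin{proof}
By Proposition \ref{resolution} and Shapiro's lemma, they are finitely generated, and rationally they are the homology of $(R(F_n)\otimes\Q)_{G_n}$. Consider a summand of \eqref{free}. If some $A_i$ has rank at least $2$, it maps to zero in the rational coinvariants by Lemma \ref{Lcoinv}. Otherwise it is generated by $[A_1]\cdots[A_n]$, which is negated by an automorphism exchanging $A_1$ and $A_2$ and fixing the other factors. So $(R(F_n)\otimes\Q)_{G_n}=0$.
\end{proof}

\subsection{The Koszul dual}\label{secKoszul}

For $X=R$ or $\St$, let $BX=\bigoplus_s(\overline X[1])^{\otimes s}$ be the bar construction, where $[1]$ raises grades by one. Since $X$ is commutative, the shuffle product and the deconcatenation coproduct make $BX$ a commutative Hopf monoid. All the complexes involved consist of free abelian groups and are bounded in each rank, so $BR\to B\St$ is a quasi-isomorphism. Put $D=H_*(B\St)$.

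\begin{lemma}\label{koszul}
The group $D(F_n)$ is concentrated in grade $2n$. The monoid $D$ has a filtration, finite in each rank, whose associated graded is the free commutative monoid on $L[1]$. In particular, $D(F_n)$ is free abelian and $\overline D/\overline D^2\cong L[1]$.
\end{lemma}

\begin{proof}
Give $BR$ the decreasing multiplicative filtration by the total number of factors from $L$. A product of $k$ such factors in $R(F_n)$ has grade $2n-k$, so the differential of $R$ raises this number. Only the bar differential survives in the associated graded complex.

That complex splits over unordered decompositions $F_n=A_1*\dots*A_k$. The summand is $\bigotimes L(A_i)$ tensored with the complex of ordered set partitions of $\{1,\dots,k\}$, whose differential merges adjacent blocks. Up to signs of generators and a shift, the latter is the reduced chain complex of the barycentric subdivision of $\partial\Delta^{k-1}$. Its homology is $\Z$, generated by the shuffle product of the $k$ singletons. So the homology of the associated graded complex is the free commutative monoid on $L[1]$. In rank $n$ it lies in grade $2n$, and the spectral sequence collapses.
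\end{proof}

The top grade of $B\St(F_n)$ is $2n$, where we find the free abelian group $T(F_n)$ on the symbols $[A_1|\cdots|A_n]$ with $F_n=A_1*\dots*A_n$ and each $A_i$ of rank one. By Lemma \ref{koszul} and the K\"unneth theorem, $D$ is the Hopf submonoid of cycles in $T$, and $D\to B\St$ is a quasi-isomorphism.

Applying the cobar construction $\Omega$ gives maps $\Omega D\to\Omega B\St\to\St$. Both are quasi-isomorphisms, as for ordinary algebras \cite[Chapter 2]{LV}. For the first, filter by the number of cobar factors. For the second, filter by the number $r$ of factors from $\overline{\St}$; up to a shift, the graded piece is $\overline{\St}^{\otimes r}\otimes(\Z\xrightarrow{\cong}\Z)^{\otimes(r-1)}$, which is acyclic for $r>1$. We obtain an exact sequence of $G_n$-modules
\begin{equation}\label{cobar}
0\to\overline D(F_n)\to\overline D^{\otimes2}(F_n)\to\dots\to\overline D^{\otimes n}(F_n)\to\St_n\to0,
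\end{equation}
in which the maps between tensor powers are alternating sums of reduced coproducts.

The coinvariants $T(F_n)_{G_n}$ are freely generated by the common class $\gamma_n$ of all the symbols. We have $\gamma_i\gamma_j=\binom{i+j}{i}\gamma_{i+j}$, and the coproduct of $\gamma_n$ is $\sum_{i+j=n}\gamma_i\otimes\gamma_j$. So $\bigoplus_n\Z\gamma_n$ is the divided power Hopf algebra. Put $K_n=D(F_n)_{G_n}$.

\begin{proposition}\label{divided}
The map $\epsilon\colon K_n\to\Z\gamma_n$ induced by $D\subset T$ is an isomorphism for all $n$.
\end{proposition}

\begin{proof}
This is clear for $n\leq1$. Let $n\geq2$ and assume it in lower ranks, where we identify $K_i$ with $\Z\gamma_i$.

\emph{Surjectivity.} Identify $F_n$ with $\pi_1(\Theta_n)$ and number the edges $0,\dots,n$. For a transposition $t=(i\,j)$, let $A_t=A_{ij}$ be the rank one subgroup carried by the edges $i$ and $j$. The cycle $(0\,1\cdots n)$ has $(n+1)^{n-1}$ factorizations $t_1\cdots t_n$ into $n$ transpositions \cite{Denes}. In each of them, the transpositions are the edges of a tree on $\{0,\dots,n\}$, so $F_n=A_{t_1}*\dots*A_{t_n}$. Summing over all the factorizations, put
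$$\xi=\sum[A_{t_1}|\cdots|A_{t_n}]\in T(F_n).$$

We claim that $\xi$ is a cycle. Fix $r$, and group together the factorizations that agree outside positions $r$ and $r+1$. It suffices to show that the products $[A_{t_r}][A_{t_{r+1}}]$ in each group add up to zero in $\St$. If $t_r$ and $t_{r+1}$ are disjoint, the group has two members, and the sum has the form $[A][A']+[A'][A]=0$. Otherwise $t_rt_{r+1}$ is a $3$-cycle, whose factorizations are $(i\,j)(j\,k)=(j\,k)(k\,i)=(k\,i)(i\,j)$. The sum is then
$$[A_{ij}][A_{jk}]+[A_{jk}][A_{ki}]+[A_{ki}][A_{ij}].$$
Up to sign, this is the boundary in $R$ of the copy of $\Theta_2$ formed by the edges $i,j,k$. This proves the claim.

So the image of $\epsilon$ contains $\epsilon(\xi)=(n+1)^{n-1}\gamma_n$. It also contains $\gamma_1\gamma_{n-1}=n\gamma_n$, and therefore it contains $\gamma_n$.

\emph{Injectivity.} Localize at a prime $p$. The divided power algebra is then generated by the elements $y_j=\gamma_{p^j}$, and $y_j^p$ is a unit times $p\,y_{j+1}$. Let $r$ be the largest integer with $p^r<n$. The decomposable elements of $K_n$ are spanned by monomials in $y_0,\dots,y_r$, and the relations for $y_j^p$ with $j<r$ hold in $\bigoplus K_i$ by induction. Hence the decomposables are generated by the unique monomial $z$ of rank $n$ in which $y_0,\dots,y_{r-1}$ have exponents less than $p$. By Lemma \ref{koszul}, $K_n/\langle z\rangle$ is the localization of $L(F_n)_{G_n}$.

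If $n$ is not a power of $p$, Lemma \ref{Lcoinv} shows that $K_n$ is cyclic, so the surjection $\epsilon$ is injective. If $n=p^{r+1}$, then $z=y_r^p$, and $\epsilon$ maps $\langle z\rangle$ isomorphically onto $\langle p\gamma_n\rangle$. The induced surjection $K_n/\langle z\rangle\to\Z/p$ is injective by Lemma \ref{Lcoinv}. So $\epsilon$ is injective in this case too.
\end{proof}

\subsection{The vanishing range}\label{secVanish}

\begin{proposition}\label{vanish}
$H_d(G_n;\St_n)=0$ for $d\leq n-2$.
\end{proposition}

\begin{proof}
These groups are finitely generated and $\St_n$ is free abelian. So it suffices to prove that $H_d(G_n;\St_n\otimes\F_p)=0$ for $d\leq n-2$ and every prime $p$.

By Shapiro's lemma and the K\"unneth theorem, $X\mapsto\bigoplus_{n,q}H_q(G_n;X(F_n)\otimes\F_p)$ is a strong symmetric monoidal functor. Since $D$ lies in even grades, the groups $\cH_{n,q}=H_q(G_n;D(F_n)\otimes\F_p)$ form a bigraded Hopf algebra $\cH$, which is connected for the total grading $2n+q$. Each $\cH_{n,q}$ is finite dimensional, because Lemma \ref{koszul} filters $D(F_n)$ by finitely many modules induced from finite rank lattices over finite groups. Let $U$ be the dual Hopf algebra and let $U_0$ be its part with $q=0$. Then $U_0$ is both a Hopf subalgebra and a quotient algebra of $U$. By Proposition \ref{divided}, $U_0$ is a polynomial ring $\F_p[t]$. A connected graded Hopf algebra over a field is free over any Hopf subalgebra \cite[Theorem 4.4]{MM}, so $U$ is a free left $U_0$-module.

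Let $N$ be a nonnegatively bigraded left $U$-module that is free over $U_0$ and vanishes for $q<s$. Then $U\otimes_{U_0}N$ is a free $U$-module that vanishes for $q<s$. It maps onto $N$, isomorphically for $q=s$. The kernel vanishes for $q<s+1$, and it is free over $U_0$ because it is a graded submodule of a free $\F_p[t]$-module. Starting from $N=U_0$ and iterating, we get a free resolution which shows that $\Tor_s^U(\F_p,U_0)$ vanishes for $q<s$. The exact sequence of $U$-modules $0\to U_0\xrightarrow{t}U_0\to\F_p\to0$ preserves $q$, and so
\begin{equation}\label{tor}
\Tor_s^U(\F_p,\F_p)_{n,q}=0\quad\text{for }q<s-1.
\end{equation}

The sequence \eqref{cobar} consists of free abelian groups, so it stays exact modulo $p$. It gives a spectral sequence
$$E^1_{j,q}=\big(\overline{\cH}^{\otimes(n-j)}\big)_{n,q}\ \Longrightarrow\ H_{j+q}(G_n;\St_n\otimes\F_p).$$
The $E^1$ page is the rank $n$ part of the cobar complex of $\cH$, which is dual to the bar complex of $U$. So $E^2_{j,q}$ is dual to $\Tor_{n-j}^U(\F_p,\F_p)_{n,q}$. By \eqref{tor}, it vanishes for $j+q<n-1$.
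\end{proof}

It remains to show that the range cannot be extended.

\begin{proposition}\label{nonvanish}
For $n\geq2$, we have $H_{n-1}(G_n;\St_n\otimes\F_2)\neq0$.
\end{proposition}

\begin{proof}
We use $\F_2$ coefficients throughout, and we shift $\cC$ so that roses lie in grade $0$. Then $H_*(G_n;\St_n\otimes\F_2)$ is the hyperhomology of $G_n$ with coefficients in $\cC$. Fix a marked rose $\rho$ with oriented petals $e_1,\dots,e_n$. Its stabilizer is the group of signed permutations $W=V\rtimes\Sigma_n$, where $V=(\Z/2)^n$.

Let $\Lambda$ be the subcomplex of the link of $\rho$ formed by the $\tau$ for which $\rho\cup\tau$ is arboreal. The quotient of $\cC$ by the span of the systems not containing $\rho$ is the chain complex of the pair $(\Cone\Lambda,\Lambda)$. A system contains only finitely many roses. So these quotient maps, for all translates of $\rho$, add up to a map
$$\cC\to\Ind_W^{G_n}C(\Cone\Lambda,\Lambda).$$
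In grade $0$, it is the identity of $\Ind_W^{G_n}\F_2$. By Shapiro's lemma, the map $H_*(W)\to H_*^W(\Cone\Lambda,\Lambda)$ to equivariant homology given by the cone point factors through $H_*(G_n;\St_n\otimes\F_2)$. It therefore suffices to find a class in $H_W^{n-1}(\Cone\Lambda,\Lambda)$ whose restriction to the cone point is nonzero.

A simplex $\tau$ of $\Lambda$ is a maximal tree in $\Gamma(\rho\cup\tau)$, and a point of $\Cone\tau$ assigns nonnegative lengths to its edges. Let $\lambda(v)$ be the resulting distance from $v_0$ to $v$ in this tree, and put
$$\phi_i=\lambda(\text{end of }e_i)-\lambda(\text{start of }e_i).$$
These functions are compatible with passing to faces. They define a $W$-equivariant map $\phi\colon\Cone\Lambda\to\R^n$ that sends the cone point to $0$.

We claim that $\phi(\Lambda)$ misses the union $X$ of the coordinate axes. Suppose $\tau$ is nonempty and its edges all have positive length. The vertices where $\lambda$ is maximal, with all edges between them, form a subgraph that avoids $v_0$ and so is a forest. Take a component, with $m$ vertices say. At least $3m-2(m-1)=m+2$ edges leave it, all toward vertices with smaller $\lambda$. Its vertices are leaves of $\tau$, so exactly $m$ of these edges lie in $\tau$. Thus at least two of the $\phi_i$ are nonzero, which proves the claim.

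Let $W_1\subset W$ be the stabilizer of the first axis. The equivariant Thom class of the normal bundle of that axis defines an element of $H_{W_1}^{n-1}(\R^n,\R^n\setminus X)$. Let $\theta\in H_W^{n-1}(\R^n,\R^n\setminus X)$ be its transfer. The group $V$ is normal in $W$ and lies in $W_1$. By the double coset formula, restricting $\theta$ to the origin and to $V$ gives
$$\sum_{i=1}^n\ \prod_{j\neq i}u_j\ \neq\ 0\quad\text{in }H^*(V)=\F_2[u_1,\dots,u_n].$$
So $\phi^*\theta$ is the class we need.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainSt}]
Finiteness is Proposition \ref{finite} and the vanishing is Proposition \ref{vanish}. Since $H_{n-2}(G_n;\St_n)=0$, the universal coefficient theorem identifies $H_{n-1}(G_n;\St_n)\otimes\F_2$ with the nonzero group in Proposition \ref{nonvanish}.
\end{proof}

\end{document}
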